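\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}

\title{Fair Resolute Voting Rules by Counting Swings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many voters can share power equally in a two-candidate election that allows no ties? For monotone rules that favor neither candidate, Dhar, Mittal, and Thomas gave the answer under both standard power indices. Equal Shapley-Shubik indices are attainable unless the number of voters is one of $2,4,8,16,\dots$, and equal Banzhaf indices are attainable unless it is $2$, $4$, or $8$.

We give a short, self-contained proof of both results. One construction, checked by one linear equation, handles every feasible even electorate, including the powers of two for which the original proof cites a theorem of Meyerowitz. The long case analysis for eight voters is replaced by a single inclusion-exclusion count.
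\end{abstract}

\section{Introduction}

A \emph{resolute} rule for choosing between two candidates names a winner however the votes fall. Majority does so for an odd number of voters, and gives all of them the same power. With an even number of voters, the rule has to settle the evenly split elections, and this may give some voters an advantage.

Call a rule \emph{fair} under a power index if the index takes the same value at every voter.\footnote{All rules in this paper are monotone and neutral. Definitions are in Section~\ref{sec:defs}.} \citet{DMT26} found the electorate sizes that allow fairness under the indices of \citet{SS54} and \citet{Ban65}. For the first index, their result is:

\begin{theorem}\label{thm:ss}
An electorate of $n\ge1$ voters has a Shapley-Shubik-fair resolute voting rule exactly when $n\notin\{2,4,8,16,\dots\}$.
\end{theorem}

For the second, only three sizes are excluded:

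\begin{theorem}\label{thm:banzhaf}
An electorate of $n\ge1$ voters has a Banzhaf-fair resolute voting rule exactly when $n\notin\{2,4,8\}$.
\end{theorem}

Their proof has three substantial parts. For even $n$ that are not powers of two, they build a design and compute each voter's degree in a family derived from it. For $n=16,32,\dots$, they invoke \citet[Theorem~5]{Mey95}. For $n=8$, they distinguish four cases by the size of the smallest winning coalition, and one of these splits into three further cases.

We prove both theorems by counting \emph{swings}, the situations in which one voter decides the outcome. For existence, we seat all voters but one around a circle and use a rule that is invariant under rotation. Such a rule is Banzhaf-fair as soon as the remaining voter has the average number of swings. This is one equation, and we solve it for every even $n\ne2,4,8$. For eight voters, we show that a Banzhaf-fair rule would have two winning triples, and that a voter belonging to both would have at least $26$ swings of a kind of which there are at most $24$. The only outside result needed is Kummer's criterion for the parity of a binomial coefficient (Appendix~\ref{app:kummer}).

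\section{Preliminaries}

\subsection{Voting Rules and Fairness Indices}\label{sec:defs}

Fix a set $N$ of $n$ voters. A (resolute) \emph{voting rule} declares each coalition $S\subseteq N$ either \emph{winning} or \emph{losing}, subject to two conditions:
\begin{enumerate}
\item (Monotone) Every superset of a winning coalition wins.
\item (Neutral) Exactly one of $S$ and $N\setminus S$ wins.
\end{enumerate}
The candidate whose supporters form a winning coalition is elected. The conditions imply that the complement of a winning coalition contains no winning coalition. Thus any two winning coalitions meet, and $\emptyset$ loses.

A \emph{swing} for voter $i$ is a set $S\subseteq N\setminus\{i\}$ such that $S$ loses and $S\cup\{i\}$ wins. Write $b_i$ for the number of swings for $i$. The Banzhaf and Shapley-Shubik indices are, respectively,
\[
\beta_i=\frac{b_i}{2^{n-1}},
\qquad
\varphi_i=\frac1n\sum_{S\text{ a swing for }i}\binom{n-1}{|S|}^{-1}.
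\]
Here $\varphi_i$ is the probability that the predecessors of $i$ in a uniformly random ordering of $N$ form a swing for $i$. In each ordering this happens for exactly one voter, so $\sum_i\varphi_i=1$. Hence a rule is \emph{Banzhaf-fair} when all $b_i$ agree, and \emph{Shapley-Shubik-fair} when $\varphi_i=1/n$ for all $i$.

\subsection{Related Notions and Earlier Work}

The winning coalitions of a Banzhaf-fair rule form what combinatorialists call a \emph{regular maximal intersecting family}. These families were studied by \citet{CFK89} and \citet{Mey95}. Earlier, \citet{BD72} showed that one can choose one set from each complementary pair of $m$-subsets of a $2m$-set, covering all points equally often, exactly when $m$ is not a power of two; see \citet[Section~4.2]{IK17}.\footnote{Our account of the papers of Brace and Daykin, of Cameron, Frankl, and Kantor, and of Meyerowitz rests on secondary sources. In particular, we have not compared Section~\ref{sec:construction} with Meyerowitz's proof, and we claim no priority over it for the construction.}

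We borrow several ideas. The use of rotation orbits on $n-1$ voters comes from \citet{DMT26}. When $n$ is not a power of two our rule is theirs, with a shorter verification. Lemma~\ref{lem:ss-no} condenses their parity argument, and they too sum the sizes of the winning coalitions when $n=8$. Identity~\eqref{eq:chow} and the pairing of swings are standard; see \citet{DS79} for background. What we add is the reduction of all the existence statements to equation~\eqref{eq:balance}, and the count in Lemma~\ref{lem:banzhaf-no}.

\section{Counting Swings}

From now on $n=2m$ is even, unless we say otherwise. Put
\[
M=\binom{n-1}{m}=\binom{n-1}{m-1},
\qquad
D=\sum_{S\text{ wins},\ |S|<m}(m-|S|).
\]
Thus $D$ depends on the rule, and it is zero exactly when no strict minority wins. For a fixed voter $i$, the \emph{partner} of $S\subseteq N\setminus\{i\}$ is its complement in $N\setminus\{i\}$.

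\begin{lemma}[Swing Counts]\label{lem:count}
Every voting rule on $n=2m$ voters has the following properties.
\begin{enumerate}
\item The partner of a swing for $i$ is another swing for $i$. In particular, $b_i$ is even.
\item $\sum_{i\in N}b_i=nM-4D$.
\item Two distinct voters $i,j$ lie together in exactly $2^{n-3}-(b_i+b_j)/4$ losing coalitions.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ loses and $S\cup\{i\}$ wins, then $N\setminus S$ wins and $N\setminus(S\cup\{i\})$ loses. This proves item~1.

Let $\chi_i(S)=1$ if $i\in S$, and $\chi_i(S)=-1$ otherwise. Then
\begin{equation}\label{eq:chow}
b_i=\sum_{S\text{ wins}}\chi_i(S),
\end{equation}
because each winning $S$ that omits $i$ cancels against $S\cup\{i\}$.

Summing over $i$ gives $\sum_i b_i=\sum_{S\text{ wins}}(2|S|-n)$. If no strict minority wins, this telescopes to
\[
\sum_{s>m}(2s-n)\binom ns=n\sum_{s>m}\left[\binom{n-1}{s-1}-\binom{n-1}{s}\right]=nM.
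\]
In general, each winning $S$ with $|S|<m$ takes the place of its complement, which lowers the sum by $4(m-|S|)$. This proves item~2.

Finally, suppose that $L$ losing coalitions contain both $i$ and $j$. Then $2^{n-2}-L$ winning coalitions contain both, and by neutrality $L$ winning coalitions contain neither. So \eqref{eq:chow} gives $b_i+b_j=2(2^{n-2}-L)-2L$, which is item~3.
\end{proof}

\section{A Construction of Fair Voting Rules}\label{sec:construction}

This section supplies all the rules we need for even $n$.

\begin{theorem}\label{thm:construction}
Every even $n\notin\{2,4,8\}$ admits a Banzhaf-fair rule. If $n$ is not a power of two, the rule can be chosen with $D=0$.
\end{theorem}

\subsection{Rules on a Circle}

Let $m\ge3$ and $q=2m-1$, and take $N=G\cup\{\infty\}$ with $G=\Z/q\Z$. Translations act on the subsets of $G$. Call an orbit \emph{full} if it has $q$ members.

All orbits of $(m-1)$-sets are full. Indeed, if $S+t=S$, then adding up the elements gives $(m-1)t=0$ in $G$, and so $t=0$ because $\gcd(m-1,q)=1$. The number of these orbits is therefore $K=M/q$. As $q$ is odd, $K$ and $M$ have the same parity.

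\begin{lemma}[Balance Equation]\label{lem:circle}
Let $\mc A$ be a union of $a$ full orbits of $(m-2)$-subsets of $G$. Let $\mc B$ be a union of $k$ orbits of $(m-1)$-subsets that includes every $(m-1)$-subset containing a member of $\mc A$. For $S\subseteq G$, declare that
\[
S\cup\{\infty\}\text{ wins}\iff |S|\ge m\ \text{ or }\ S\in\mc A\cup\mc B,
\]
and decide the other coalitions by neutrality. This is a voting rule with $D=aq$. It is Banzhaf-fair if
\begin{equation}\label{eq:balance}
2(a+k)=K-\frac{4a}{n}.
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis on $\mc B$ makes the rule monotone on the coalitions containing $\infty$. By complementation it is monotone on the subsets of $G$. If $S\subseteq G$ wins, then $(G\setminus S)\cup\{\infty\}$ loses, so $|G\setminus S|\le m-1$. Hence $|S|\ge m$, and $S\cup\{\infty\}$ wins. The rule is therefore monotone.

Since all subsets of $G$ of size below $m$ lose, the winning strict minorities are the sets $A\cup\{\infty\}$ with $A\in\mc A$, and $D=aq$. For the same reason, the swings for $\infty$ of size below $m$ are the members of $\mc A\cup\mc B$. The other swings for $\infty$ are their partners, so $b_\infty=2(a+k)q$.

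By Lemma~\ref{lem:count}(2), the average of all the $b_i$ is $(K-4a/n)q$. Thus \eqref{eq:balance} says that $b_\infty$ equals the average. The voters in $G$ have a common swing count by symmetry, so it equals the average as well.
\end{proof}

\subsection{Solving the Balance Equation}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Suppose first that $n$ is not a power of two. Then $K$ is even by Lemma~\ref{lem:parity}. Take $a=0$, and let $\mc B$ consist of any $k=K/2$ orbits. Equation~\eqref{eq:balance} holds, and $D=0$.

Now suppose that $n\ge16$ is a power of two. Then $K$ is odd by Lemma~\ref{lem:parity}, and $m$ is even, so \eqref{eq:balance} has the integer solution
\[
a=\frac m2,\qquad k=\frac{K-1-m}{2}.
\]
Let $\mc A$ consist of all translates of the $m/2$ sets
\[
A_j=\{1,2,\dots,m-3\}\cup\{j\},\qquad m\le j<3m/2.
\]
On the circle, a translate $A_j+t$ consists of a run of $m-3\ge2$ consecutive points and one isolated point, so it determines both $t$ and $j$. Hence $\mc A$ is a union of $a$ full orbits.

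Each $A_j$ lies in $m+1$ subsets of $G$ of size $m-1$. So at most $m(m+1)/2$ orbits are required to be in $\mc B$. We can add further orbits to reach exactly $k$, provided that $k\ge m(m+1)/2$, that is,
\[
K\ge(m+1)^2.
\]
For $m=8$ this reads $429\ge81$. It persists for larger $m$, since raising $m$ by one multiplies $K$ by $(4m-2)/(m+1)>2$, and multiplies $(m+1)^2$ by less than $2$.
\end{proof}

For example, on $16$ voters the rule uses $a=4$ and $k=210$, and every voter has $6420$ swings.

\section{Existence of Fair Voting Rules}

We can now prove Theorems~\ref{thm:ss} and~\ref{thm:banzhaf}. For odd $n$, Majority is fair under both indices by symmetry, so only even $n$ remain.

\subsection{Shapley-Shubik-Fair Voting Rules}

Theorem~\ref{thm:ss} follows from the next two lemmas.

\begin{lemma}[Existence]
If $n$ is even and not a power of two, some rule on $n$ voters is Shapley-Shubik-fair.
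\end{lemma}

\begin{proof}
Take the Banzhaf-fair rule with $D=0$ from Theorem~\ref{thm:construction}. Strict minorities lose and strict majorities win, so every swing has size $m-1$ or $m$. Therefore $\varphi_i=b_i/(nM)$, which does not depend on $i$.\footnote{By Lemma~\ref{lem:count}(1), every voter has $b_i/2$ swings of each of the two sizes. So the rule also has the stronger property that \citet{DMT26} call \emph{unbiasedness}: for each $p$, all voters are equally likely to be pivotal when the votes are independent with bias $p$.}
\end{proof}

\begin{lemma}[Non-Existence]\label{lem:ss-no}
If $n\in\{2,4,8,16,\dots\}$, no rule on $n$ voters is Shapley-Shubik-fair.
\end{lemma}

\begin{proof}
A swing and its partner contribute equal terms to the sum defining $n\varphi_i$. All denominators $\binom{n-1}{|S|}$ in that sum are odd, by Lemma~\ref{lem:parity}. So $n\varphi_i$ is an even integer divided by an odd one, and cannot equal $1$.
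\end{proof}

\subsection{Banzhaf-Fair Voting Rules}

Theorem~\ref{thm:construction} gives the existence half of Theorem~\ref{thm:banzhaf}. Here is the other half.

\begin{lemma}[Non-Existence]\label{lem:banzhaf-no}
If $n\in\{2,4,8\}$, no rule on $n$ voters is Banzhaf-fair.
\end{lemma}

\begin{proof}
Suppose that every voter has $b$ swings. By Lemma~\ref{lem:count}, the number $b=M-4D/n$ is even, whereas $M\in\{1,3,35\}$ is odd. Hence $D>0$. For $n\le4$, this forces a single voter to form a winning coalition. That voter is a dictator and nobody else has a swing, so the rule is not fair.

Let $n=8$. Then $b=35-D/2$ is even, so $b\le34$ and $D\ge2$. By Lemma~\ref{lem:count}(3), every pair of voters lies in $32-b/2\ge15$ losing coalitions. In particular, no coalition of at most two voters wins, and $D$ is the number of winning triples. Choose two of these triples. They meet, so we can write them as $\{i\}\cup P$ and $\{i\}\cup Q$, where $P\ne Q$ are pairs in $N\setminus\{i\}$.

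Say that a set \emph{respects} a pair if it contains both members or neither. We bound from both sides the number of swings for $i$ that respect $P$ and $Q$.

\paragraph{At least 26:}
Since $\{i\}\cup P$ wins, every losing coalition containing $P$ omits $i$ and is a swing for $i$. There are at least $15$ of these, and their partners are further swings, disjoint from $P$. So at least $30$ swings for $i$ respect $P$. Likewise, at least $30$ respect $Q$. As $i$ has at most $34$ swings, at least $30+30-34=26$ of them respect both pairs.

\paragraph{At most 24:}
Since $P\ne Q$, exactly a quarter of the $2^7$ subsets of $N\setminus\{i\}$ respect both pairs. These $32$ sets include $\emptyset$ and at least three singletons outside $P\cup Q$. None of these four is a swing, because no coalition of at most two voters wins. Their four partners also respect both pairs, and are not swings by Lemma~\ref{lem:count}(1). This leaves at most $32-8=24$ swings, a contradiction.
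\end{proof}

\begin{thebibliography}{99}

\bibitem[Banzhaf(1965)]{Ban65}
Banzhaf, J.~F. (1965). Weighted voting doesn't work: A mathematical analysis. \emph{Rutgers Law Review}, 19, 317--343.

\bibitem[Brace and Daykin(1972)]{BD72}
Brace, A., and Daykin, D.~E. (1972). Sperner type theorems for finite sets. In \emph{Combinatorics (Proc.\ Conf.\ Combinatorial Math., Oxford, 1972)}, 18--37.

\bibitem[Cameron et~al.(1989)]{CFK89}
Cameron, P.~J., Frankl, P., and Kantor, W.~M. (1989). Intersecting families of finite sets and fixed-point-free 2-elements. \emph{European Journal of Combinatorics}, 10(2), 149--160.

\bibitem[Dhar et~al.(2026)]{DMT26}
Dhar, M., Mittal, K., and Thomas, C. (2026). Existence of fair resolute voting rules. arXiv:2602.13894.

\bibitem[Dubey and Shapley(1979)]{DS79}
Dubey, P., and Shapley, L.~S. (1979). Mathematical properties of the Banzhaf power index. \emph{Mathematics of Operations Research}, 4(2), 99--131.

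\bibitem[Ihringer and Kupavskii(2017)]{IK17}
Ihringer, F., and Kupavskii, A. (2017). Regular intersecting families. arXiv:1709.10462.

\bibitem[Kummer(1852)]{Kum52}
Kummer, E.~E. (1852). \"Uber die Erg\"anzungss\"atze zu den allgemeinen Reciprocit\"atsgesetzen. \emph{Journal f\"ur die reine und angewandte Mathematik}, 44, 93--146.

\bibitem[Meyerowitz(1995)]{Mey95}
Meyerowitz, A. (1995). Maximal intersecting families. \emph{European Journal of Combinatorics}, 16(5), 491--501.

\bibitem[Shapley and Shubik(1954)]{SS54}
Shapley, L.~S., and Shubik, M. (1954). A method for evaluating the distribution of power in a committee system. \emph{American Political Science Review}, 48(3), 787--792.

\end{thebibliography}

\appendix

\section{Kummer's Theorem}\label{app:kummer}

\begin{theorem}[\citealp{Kum52}]
For integers $x,y\ge0$, the coefficient $\binom{x+y}{x}$ is odd if and only if the binary expansions of $x$ and $y$ have no digit $1$ in a common position.
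\end{theorem}

\begin{lemma}\label{lem:parity}
Let $n=2m\ge2$. If $n$ is a power of two, then $\binom{n-1}{s}$ is odd for all $0\le s\le n-1$. Otherwise, $M=\binom{n-1}{m}$ is even.
\end{lemma}

\begin{proof}
In the first case, $s$ and $n-1-s$ have complementary binary digits. In the second, $m$ is not a power of two, so $m$ and $m-1$ have their leading $1$ in the same position.
\end{proof}

\end{document}
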